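\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CD}{\mathcal D}
\newcommand{\CA}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\title{On the point probabilities of the number of collisions in $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $C_n$ be the number of collisions in a $\Lambda$-coalescent with $n$ initial particles, where $\Lambda([0,x])$ varies regularly at $0$ with exponent $0<\alpha<1$. We prove a stable local limit theorem for $C_n$ and find the asymptotics of $\prob[C_n=k]$ in both tails. For beta-coalescents with these exponents the results cover all $1\le k\le n-1$. When the remainder in $\Lambda([0,x])$ is power-like, we also find the optimal rate in the local theorem.
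\end{abstract}
\noindent
{\large Keywords:} $\Lambda$-coalescent, stable laws, local limit theorem, large deviations.

\smallskip\noindent
{\large Mathematics Subject Classification:} 60J90, 60F05, 60F10

\section{Introduction}

In the $\Lambda$-coalescent of Pitman \cite{Pi} and Sagitov \cite{Sa}, particles merge in groups. While $b$ particles are present, some $j$ of them collide and are replaced by one particle at the total rate
\[
\la_{b,j}=\binom bj\int_{[0,1]}x^{j-2}(1-x)^{b-j}\Lambda(dx),\qquad 2\le j\le b,
\]
where $\Lambda$ is a probability measure on $[0,1]$. Let $C_n$ be the number of collisions needed to reduce $n$ particles to one. Throughout, $0<\alpha<1$, $\gamma=2-\alpha$ and $\rho=1-\alpha$, and $\CS$ is the stable random variable with $\ex e^{\ii u\CS}=\exp((\ii u)^\gamma)$.

Gnedin and Yakubovich \cite{GY} proved that $(C_n-\rho n)/(\rho n^{1/\gamma})\to_d\CS$ if
\begin{equation}\label{pow}
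\Lambda([0,x])=Ax^\alpha+O(x^{\alpha+\varsigma}),\qquad x\downarrow0,
\end{equation}
with $A>0$ and $\varsigma>\max\{\gamma^2/(5-5\alpha+\alpha^2),\rho\}$. Delmas, Dhersin and Siri-J\'egousse \cite{DDS} obtained the same limit for $\varsigma>\rho/\gamma$. Other proofs for beta measures are in \cite{IM,GIMM}, and \cite{AM} treats more general decreasing chains. The limit was extended to collisions of given sizes in \cite{GIMM2}. Diehl and Kersting \cite{DK} proved a law of large numbers for all coalescents that come down from infinity. We know of no local theorem or exact tail asymptotics for $C_n$ in this range of exponents.

We study the individual probabilities $\prob[C_n=k]$ under the assumption that
\begin{equation}\label{rv}
\Lambda([0,x])\ \text{ varies regularly at $0$ with exponent }\alpha.
\end{equation}
In the central range they follow the stable density (Theorem~\ref{thm:llt}). Below this range they decay polynomially, and are governed by the smallest number of large collisions that can produce the deficit (Theorem~\ref{thm:few}). Above it they obey a saddle-point formula, which turns into a Poisson-type formula at the maximal value $n-1$ (Theorem~\ref{thm:many}). Under \eqref{pow} with any $\varsigma>\rho/\gamma$, the local theorem holds in the normalisation of \cite{GY} with an explicit and optimal rate (Theorem~\ref{thm:rate}).

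Two parts of the lower range need a qualification. For $k=o(n)$ the answer depends on $\Lambda$ near $1$, and there we assume a power-like density at $1$. If $1$ is outside the support of $\Lambda$, the order of decay changes at a geometric sequence of values of $k/n$, and exactly at those values we have in general only an upper bound. Neither qualification affects the beta$(\alpha,\beta)$-coalescents: for them we get an asymptotic equivalent of $\prob[C_n=k]$ in every regime of $1\le k\le n-1$.

The main tool is a bound on characteristic functions of passage times. It compares two ways of covering the same distance, by many small jumps or essentially by one, and it survives both truncation and exponential tilting. The rest adapts classical ideas: Gnedenko's Fourier inversion, Fuk--Nagaev truncation, Cram\'er's tilting and the Liouville--Green approximation. Exponential martingales were applied to $C_n$ in \cite{DDS}, and our centering is the discrete form of the one in \cite{DK}. For random walks, local large deviations are treated in \cite{CD,DDSh} and scenarios with several big jumps in \cite{RBZ}. Local tail asymptotics for a walk require local regularity of its step. Here averaging over the state from which the jump is made provides that regularity, so $\Lambda$ may be purely atomic.

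\section{Markov chain $\CM_n$}

Assume \eqref{rv} from now on. The chain $\CM_n$, with law $\prob_n$, records the numbers of particles $n=X_0>X_1>\dots>X_{C_n}=1$. Its decrement $\xi_b$ from state $b$ has distribution $p_b(m)=\la_{b,m+1}/\la_b$, where $\la_b=\sum_j\la_{b,j}$. Put
\[
T_b=\min\{l:X_l\le b\},\qquad r_b=1/\ex\xi_b,\qquad h_n=\sum_{b=2}^nr_b .
\]
We write $\nabla$ for the backward difference and $c$ for positive constants. These constants, and those implied by $\lesssim$, $\asymp$ and $O$, depend only on $\Lambda$ and on fixed auxiliary parameters. The letter $\gamma'$ denotes an arbitrary fixed number in $]1,\gamma[$.

The consistency relation $b\la_{b-1,j}=(b-j)\la_{b,j}+(j+1)\la_{b,j+1}$ gives, for any function $\varphi$ with $\varphi(0)=0$,
\begin{equation}\label{cons}
\nabla\bigl(\la_b\ex\varphi(\xi_b)\bigr)=\frac{\la_b}{b}\,\ex\,\CD\varphi(\xi_b),
\qquad \CD\varphi(m):=(m+1)\nabla\varphi(m),\quad\CD\varphi(0):=0,
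\end{equation}
with $\la_1=0$. In particular $\nabla\la_b=2p_b(1)\la_b/b$.

Let $\nu(dx)=x^{-2}\Lambda(dx)$ and $\bar\nu(x)=\nu(]x,1])$. For $y>0$ define
\[
R(y)=\gamma^{-1}\Gamma(1+\alpha)\,y^2\Lambda([0,1/y]),\qquad Q_n(y)=\frac{nR(n/y)}{R(n)} .
\]
The function $R$ varies regularly with exponent $\gamma$, and integration by parts gives $\bar\nu(x)\sim R(1/x)/\Gamma(\alpha)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} state that for each $\eps>0$
\begin{equation}\label{potter}
(y'/y)^{\gamma-\eps}\lesssim R(y')/R(y)\lesssim(y'/y)^{\gamma+\eps},\qquad 1\le y\le y'.
\end{equation}
The lower bound holds for all $0<y\le y'$, because $R(y)$ is a multiple of $y^2$ on $]0,1]$. Choose $a_n$ with $Q_n(a_n)\to1$. Then $a_n=n^{1/\gamma+o(1)}$, and
\[
Q_n(za_n)\lesssim z^{-\gamma'},\qquad Q_n(a_n/z)\gtrsim z^{\gamma'}\qquad(z\ge1).
\]
Under \eqref{pow} we take $a_n=n^{1/\gamma}$.

Most of the following estimates have counterparts in \cite{GY,DDS,DK}.

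\begin{lemma}\label{lem:jumps}
\textup{(i)} We have $\la_b\sim R(b)$, $\ex\xi_b^2\le b^2/\la_b$ and $\prob[\xi_b\ge m]\lesssim R(b/m)/R(b)\lesssim m^{-\gamma'}$. If $m\to\infty$ and $b/m\to\infty$, then $\prob[\xi_b\ge m]\sim R(b/m)/(\Gamma(\alpha)R(b))$.

\textup{(ii)} The decrements converge in distribution to a variable $\xi$ with
\[
\prob[\xi\ge m]=\frac{\Gamma(m-\rho)}{\Gamma(\alpha)\,m!},\qquad
\Phi(w):=\ex w^\xi=1-\frac{(1-w)-(1-w)^\gamma}{\rho w}.
\]
Moreover $r_b\to\rho$ and $\nabla r_b=o(1/b)$.

\textup{(iii)} For $y\ge1$ and $2\le b\le n$, \ $\ex\min\{\xi_b^2/y^2,\xi_b/y\}\lesssim Q_n(y)/\sqrt{nb}$.
\end{lemma}

\begin{proof}
The bound on $\ex\xi_b^2$ follows from $\sum_jj(j-1)\la_{b,j}=b(b-1)$. For $m<b$ let $U$ be the $(m+1)$st smallest of $b$ independent uniform variables. Then
\begin{equation}\label{beta}
\la_b\prob[\xi_b\ge m]=\ex\bar\nu(U),\qquad
\ex U^{-s}=\frac{\Gamma(m+1-s)}{m!}\,\frac{b!}{\Gamma(b+1-s)}\quad(s<2).
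\end{equation}
By \eqref{potter}, $\bar\nu(U)/R(b/m)\lesssim1+(bU/m)^{-s}$ for $\gamma<s<2$, so these ratios are uniformly integrable. Now $bU/m\to1$ in probability as $m\to\infty$, and for fixed $m$ the law of $bU$ tends to gamma$(m+1)$. This proves (i) and the convergence to $\xi$. The binomial series gives $\Phi$, hence $\ex\xi=1/\rho$, and $r_b\to\rho$ by uniform integrability. For $\mu_b=\la_b\ex\xi_b$, identity \eqref{cons} gives $b\nabla\mu_b/\mu_b=1+r_b\to\gamma$. Also $b\nabla\la_b/\la_b=2p_b(1)\to\gamma$. Hence $\nabla r_b=o(1/b)$.

The expectation in (iii) is $O(R(b/y)/R(b))$. For $y\le b$ this follows by summing the tail bound with the help of \eqref{potter}, and for $y>b$ from the second moment. Finally, $R(b/y)\lesssim(b/n)^{\gamma-1/4}R(n/y)$ and $R(b)\gtrsim(b/n)^{\gamma+1/4}R(n)$.
\end{proof}

Note that $\inf_bp_b(1)>0$ and $\sup_b\ex\xi_b<\infty$.

For $\theta\ge0$ let $F_n(\theta)=\ex e^{\theta C_n}$, and let $\prob_n^\theta$ have density $e^{\theta C_n}/F_n(\theta)$ with respect to $\prob_n$. Under $\prob^\theta_n$ the chain is Markov, with $p_b^\theta(m)=p_b(m)e^\theta F_{b-m}(\theta)/F_b(\theta)$. Deleting one initial particle removes at most one collision, so $F_{b-1}\le F_b\le e^\theta F_{b-1}$. Therefore the tilted decrements are stochastically smaller than $\xi_b$, and
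\begin{equation}\label{tilt}
p_b^\theta(m)\ge e^{-\theta(m-1)}p_b(m).
\end{equation}

\begin{lemma}\label{lem:hit}
Uniformly in $\theta\ge0$ and $n\ge b$, we have $\prob_n^\theta[X_{T_b}\le b-j]\lesssim j^{1-\gamma'}$ for $j\ge1$, and $\prob^\theta_n[X_{T_b}=b]\ge c_0>0$.
\end{lemma}

\begin{proof}
The first probability is at most $\sum_{l\ge1}\prob[\xi_{b+l}\ge l+j]$. Hence, for a fixed large $N$, the chain visits $[b,b+N]$ with probability at least $1/2$. By \eqref{tilt}, it then proceeds to $b$ by unit steps with probability bounded away from $0$.
\end{proof}

Put $D_b=1-h_b+h_{b-\xi_b}$. Then $|D_b|\le\xi_b$, and Lemma~\ref{lem:jumps}(ii) gives $|h_b-h_{b-m}-mr_b|\lesssim m^2/b$. Since $\alpha<1/\gamma$,
\begin{equation}\label{drift}
\sum_{b\le n}\ex|D_b-(1-r_b\xi_b)|\lesssim\sum_{b\le n}b/\la_b=n^{\alpha+o(1)}=o(a_n).
\end{equation}

\begin{lemma}\label{lem:FN}
Start the chain at $n'\le n$ and let $T\le C_{n'}$ be a stopping time. Let $Y=T-h_{n'}+h_{X_T}$, and let $\xi^*$ be the largest of the first $T$ decrements. For fixed $0<\delta\le1$ and all $a_n\le d\le n$,
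\[
\prob[|Y|\ge d,\ \xi^*\le\delta d]\lesssim Q_n(d)^{1/(4\delta)},\qquad
\prob[|Y|\ge d]\lesssim Q_n(d).
\]
\end{lemma}

\begin{proof}
We may suppose that $d/a_n$ is large. Put $H=\delta d$. On $\{\xi^*\le H\}$, the variable $Y$ is the sum of $D_b1_{\{\xi_b\le H\}}$ over the states $b$ visited before $T$. By \eqref{drift} and Lemma~\ref{lem:jumps}(iii), the compensator of this sum is $o(a_n)+O(HQ_n(H))$, hence at most $d/2$ in modulus. The martingale part has increments bounded by $2H$ and total conditional variance at most $V\lesssim H^2Q_n(H)$. Freedman's inequality \cite{Fr} says that a martingale with increments bounded by $B$ and total conditional variance at most $V$ reaches $x$ with probability at most $(eV/(xB))^{x/B}$. This gives the first bound. For the second take $\delta=1/4$ and add $\prob[\xi^*>H]\le\sum_b\prob[\xi_b>H]\lesssim Q_n(d)$.
\end{proof}

\section{Bounds on the characteristic functions}

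For $b\le n$ define
\[
G^H_{n,b}(t)=\ex_n\bigl[e^{\ii tT_b};\ X_{T_b}=b,\ \text{the first $T_b$ decrements are at most }H\bigr].
\]
We omit $H$ when it is infinite. Thus $G_{n,1}$ is the characteristic function of $C_n$.

\begin{lemma}\label{lem:smooth}
Let $0<|t|\le\pi$.

\textup{(i)} Fix $0<\eps\le1/2$ and an integer $q\ge1$. For $b\le(1-\eps)n$ and $H\ge a_n$,
\[
|G^H_{n,b}(t)|\lesssim Q_n(1/|t|)^{-q}+Q_n(n)/Q_n(1/|t|).
\]
The second term can be omitted if $H\le\eps n/(4q+2)$.

\textup{(ii)} For $\theta\ge0$ put $s=\max\{|t|,\theta\}$. Let $L=(t/s)^2Q_n(1/s)$ if $\theta\le1$, and $L=nt^2e^{-\theta}$ if $\theta>1$. Then $|\ex^\theta e^{\ii tC_n}|\lesssim1/L$.
\end{lemma}

\begin{proof}
We prove both parts together. In (i) we have $\theta=0$ and $L=Q_n(1/|t|)$. In (ii) we take $b=q=1$, $\eps=1/2$ and $H=\infty$. We may suppose that $L$ is large, so that $n$ is large and $1/s\le a_n$. Fix a small $s_0>0$. Let $\ell=\lfloor1/s\rfloor$ if $s\le s_0$, and $\ell=2$ otherwise.

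For $n/2\le b'\le n$ let $T=T_{b'-\ell}$ and $\mu(j)=\prob^\theta_{b'}[T=j,\,X_T=b'-\ell]$. Write $\|\mu\|$ for the mass of $\mu$ and $\hat\mu$ for its Fourier transform. We claim that
\begin{equation}\label{gap}
\|\mu\|-|\hat\mu(t)|\gtrsim\ell L/n .
\end{equation}
Twice the left side is at least
\begin{equation}\label{cos}
\|\mu\|^2-|\hat\mu(t)|^2=\sum_{j,j'}\mu(j)\mu(j')\bigl(1-\cos t(j-j')\bigr).
\end{equation}
If $s>s_0$, then $\mu(2)\gtrsim1$ and $\mu(1)\gtrsim e^{-\theta}$ by \eqref{tilt}, while $L\asymp nt^2e^{-\theta}$. This gives \eqref{gap}.

Let $s\le s_0$. By \eqref{tilt}, tilting multiplies each $\mu(j)$ by at least $e^{-\theta\ell}\ge e^{-1}$, so it suffices to bound the untilted masses. Fix a small $\eta>0$. Markov's inequality gives $\prob_{b'}[T\le4\eta\ell]\le4\eta\sup_b\ex\xi_b\le c_0/2$. Hence $\mu(]4\eta\ell,\ell])\ge c_0/2$ by Lemma~\ref{lem:hit}. Now consider paths that visit some $b''\in{]b'-\eta\ell,b']}$, jump from there by some $m\in[(1-2\eta)\ell,(1-\eta)\ell]$, and then hit $b'-\ell$. They have $T\le1+2\eta\ell\le3\eta\ell$. Since $m>\ell/2$, different pairs $(b'',m)$ give disjoint events. By Lemmas~\ref{lem:jumps}(i) and~\ref{lem:hit},
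\[
\mu([1,3\eta\ell])\gtrsim\ell R(n/\ell)/R(n)=\ell Q_n(\ell)/n .
\]
As $|t|\ell\le1$, the sum \eqref{cos} is $\gtrsim(t\ell)^2\ell Q_n(\ell)/n$. This proves \eqref{gap}.

Put $\delta=\eps/(2q+1)$. For $b'$ in the zone $]n-2q\delta n,n]$ define
\[
\mathsf k(b',b'')=\bigl|\ex^\theta_{b'}[e^{\ii tT};\ X_T=b'',\ \text{the first $T$ decrements are at most }H]\bigr|.
\]
This kernel is dominated by the law of $X_T$. By \eqref{gap}, it defines a chain that is killed at each step with probability $\gtrsim\ell L/n$. By the strong Markov property, the modulus we are estimating is at most the probability that this chain, started at $n$, leaves the zone alive.

From any starting point, the expected number of steps attempted in the zone is $O(n/(\ell L))$. As $T\le\ell$, each step has mean length $O(\ell)$. So the probability of descending by $\delta n$ or more in the zone is $O(1/L)$. A step longer than $\delta n$ requires a decrement greater than $\delta n/2$. It has probability $O(\ell/R(n))$, and is impossible if $H\le\delta n/2$. Thus the probability that such a step ever occurs is $O(Q_n(n)/L)$. Without such steps, leaving the zone requires $q$ successive descents of lengths in $[\delta n,2\delta n[$, which has probability $O(L^{-q})$.
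\end{proof}

For low frequencies we compare with trial functions. Given $f$, put $e_f(b)=e^{\ii t}\ex f(b-\xi_b)-f(b)$. For every stopping time $T\le C_n$, telescoping gives
\begin{equation}\label{pert}
\ex_n\bigl[e^{\ii tT}f(X_T)\bigr]=f(n)+\ex_n\sum_{l<T}e^{\ii tl}e_f(X_l).
\end{equation}

\begin{lemma}\label{lem:low}
Fix a real $u$ and let $t=u/(\rho a_n)$. As $n\to\infty$,
\[
e^{-\ii th_b}G_{b,1}(t)=e^{(\ii u)^\gamma b/n}+o(1)\qquad\text{uniformly in }b\le n.
\]
If also $b\to\infty$ and $n-b\to\infty$, then
\[
e^{-\ii t(h_n-h_b)}G_{n,b}(t)=\rho\,e^{(\ii u)^\gamma(n-b)/n}+o(1).
\]
\end{lemma}

\begin{proof}
Take $f(b)=\exp(\ii th_b+(\ii u)^\gamma b/n)$. Then
\[
e_f(b)=f(b)\,\ex\bigl[e^{\ii tD_b-(\ii u)^\gamma\xi_b/n}-1\bigr].
\]
Put $\chi_b=\ex e^{\ii t(1-r_b\xi_b)}-1$. By \eqref{drift} and the uniform integrability of the $\xi_b$,
\[
\sum_{b\le n}|e_f(b)|\lesssim\sum_{b\le n}\bigl|\chi_b-(\ii u)^\gamma\ex\xi_b/n\bigr|+o(1).
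\]
The variable $1-r_b\xi_b$ is centered, so $|\chi_b|\lesssim(nb)^{-1/2}$ by Lemma~\ref{lem:jumps}(iii). If $b/n\to v>0$, then $n\prob[\xi_b>xa_n]\to x^{-\gamma}/\Gamma(\alpha)$, with domination by \eqref{potter}. Therefore
\[
n\chi_b\to\frac{\gamma}{\Gamma(\alpha)}\int_0^\infty(e^{-\ii ux}-1+\ii ux)x^{-\gamma-1}dx=\frac{(\ii u)^\gamma}{\rho}.
\]
Dominated convergence yields $\sum_{b\le n}|e_f(b)|\to0$. The first claim is now \eqref{pert} for the chain started at $b$, with $T=C_b$.

For the second, fix $N$ and let $T=T_{b+2N}$. Then $G_{n,b}(t)=\ex_n[e^{\ii tT}G_{X_T,b}(t)]$, where $G_{b',b}=0$ for $b'<b$. Outside an event of probability $O(N^{1-\gamma'})$ we have $N\le X_T-b\le2N$. For fixed $j$, $f(b+j)/f(b)\to1$, and $G_{b+j,b}(t)$ tends to the probability that a random walk with step $\xi$ visits $j$. By the discrete renewal theorem, that probability tends to $1/\ex\xi=\rho$ as $j\to\infty$. Apply \eqref{pert} and let $N\to\infty$.
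\end{proof}

\section{The local limit theorem}

Let $g$ be the density of $\CS$. It is positive on the whole line.

\begin{thm}\label{thm:llt}
Under \eqref{rv},
\[
\sup_{k\in\mathbb Z}\Bigl|\rho a_n\prob[C_n=k]-g\Bigl(\frac{k-h_n}{\rho a_n}\Bigr)\Bigr|\to0 .
\]
\end{thm}

\begin{proof}
By Fourier inversion, the supremum is at most the $L^1(du)$ distance between $e^{(\ii u)^\gamma}$ and $e^{-\ii th_n}G_{n,1}(t)1_{\{|t|\le\pi\}}$, where $t=u/(\rho a_n)$. Lemma~\ref{lem:low} gives pointwise convergence. Lemma~\ref{lem:smooth} gives the integrable majorant $O(\min\{1,|u|^{-\gamma'}\})$.
\end{proof}

Under \eqref{pow} we can return to the linear centering and measure the error
\[
\Delta_n=\sup_{k\in\mathbb Z}\Bigl|\rho n^{1/\gamma}\prob[C_n=k]-g\Bigl(\frac{k-\rho n}{\rho n^{1/\gamma}}\Bigr)\Bigr| .
\]

\begin{thm}\label{thm:rate}
Suppose \eqref{pow} holds with $\varsigma>\rho/\gamma$. Then $\Delta_n\lesssim n^{-\alpha/\gamma}+\omega_n$, where
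\[
\omega_n=\begin{cases}
n^{\rho/\gamma-\varsigma},&\varsigma<\rho,\\
n^{-\varsigma\rho/\gamma}\log n,&\varsigma=\rho\text{ or }\varsigma=1,\\
n^{-\varsigma\rho/\gamma},&\rho<\varsigma<1,\\
n^{-\rho/\gamma},&\varsigma>1.
\end{cases}
\]
This is the exact order of $\Delta_n$ in each of the following cases:

\textup{(a)} $\varsigma\le1$ and the remainder in \eqref{pow} is asymptotic to $A'x^{\alpha+\varsigma}$ with $A'\ne0$;

\textup{(b)} $\varsigma>1$ and $\alpha\ne1/2$.
\end{thm}

\begin{example*}
For the beta$(\alpha,\beta)$ measure with $\beta\ne1$, case (a) applies with $\varsigma=1$. So $\Delta_n\asymp n^{-\alpha/(2-\alpha)}$ for $\alpha<1/2$, and $\Delta_n\asymp n^{-(1-\alpha)/(2-\alpha)}\log n$ for $\alpha\ge1/2$.
\end{example*}

The remainder in \eqref{pow} need not be smooth, so the $p_b(m)$ may be irregular in $m$. Their sums over $b$ are regular. Put $p(m)=\prob[\xi=m]$ and $\pi_n(m)=\sum_{b=2}^np_b(m)-np(m)$. We may and do suppose $\varsigma<\gamma$.

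\begin{lemma}\label{lem:pi}
Under \eqref{pow},
\[
\prob[\xi_b\ge m]=\prob[\xi\ge m]\bigl(1+O(\min\{1,(m/b)^\varsigma\})\bigr),\qquad
|\pi_n(m)|\lesssim m^{-\gamma-1}\sum_{b\le n}\min\{1,(m/b)^\varsigma\}.
\]
\end{lemma}

\begin{proof}
We have $\bar\nu(x)=A\alpha\gamma^{-1}x^{-\gamma}(1+O(x^\varsigma))$. Insert this in \eqref{beta} and divide by the case $m=1$. This gives the first formula, which is trivial for $m\ge b$. Next apply \eqref{cons} to the indicator of $[m,\infty[$ and sum by parts:
\begin{equation}\label{abel}
(m+1)\sum_{b=2}^np_b(m)=n\prob[\xi_n\ge m]+\sum_{b=2}^{n-1}\bigl(2p_{b+1}(1)-1\bigr)\prob[\xi_b\ge m].
\end{equation}
Here $2p_{b+1}(1)-1=\rho+O(b^{-\varsigma})$. Subtract $n(m+1)p(m)=n(1+\rho)\prob[\xi\ge m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $t=u/(\rho n^{1/\gamma})$. Fix $\eta$ with $\rho/\gamma<\eta<\min\{\varsigma,\rho,1/2\}$, and a small $\eps>0$. By Lemma~\ref{lem:smooth} with large $q$, the range $|u|>n^\eps$ contributes $O(n^{-\rho})$ to the inversion integral. So let $|u|\le n^\eps$, and take
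\[
f(b)=\exp\Bigl(\ii\rho t(b-1)+\rho\sum_{l=2}^b\phi_l\Bigr),\qquad\phi_l=\ex e^{\ii t(1-\rho\xi_l)}-1 .
\]
Expansion of $\Phi$ gives
\[
\ex e^{\ii t(1-\rho\xi)}-1=(\ii\rho t)^\gamma/\rho+\gamma t^2/2+O(|t|^{1+\gamma}).
\]
Hence
\begin{equation}\label{fn}
e^{-\ii\rho tn}f(n)=\exp\Bigl((\ii u)^\gamma+\frac{\gamma u^2}{2\rho}n^{-\alpha/\gamma}+E_n(u)+O\bigl((1+|u|)^3n^{-1/\gamma}\bigr)\Bigr),
\end{equation}
where $E_n(u)=\rho\sum_m(e^{\ii t(1-\rho m)}-1)\pi_n(m)$. Lemma~\ref{lem:pi} bounds $|\pi_n(m)|$ by a multiple of $m^{\varsigma-\gamma-1}\sum_{b\le n}b^{-\varsigma}$ if $\varsigma\le1$, and of $m^{-\gamma}$ if $\varsigma>1$. Summing against $\min\{1,|t|m\}$ gives $|E_n(u)|\lesssim(1+|u|)^2\omega_n$. For $\varsigma>1$ it gives more precisely $|E_n(u)|\lesssim|u|^\rho\omega_n$. The same estimates for $\pi_b$ show that $|f(b)|\lesssim e^{-cb|t|^\gamma}$ for $b\le n$.

We now estimate $e_f$. Put $\psi_b=|t|^\gamma+|t|b^{-\eta}$. Lemma~\ref{lem:pi} gives $\ex\xi_b=1/\rho+O(b^{-\eta})$ and $\prob[\xi_b\ge m]\lesssim m^{-\gamma}$, so $|\phi_b|\lesssim\psi_b$. For $\varphi(m)=e^{\ii t(1-\rho m)}-1$, $m\ge1$, we have
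\begin{align*}
\ex\,\CD\varphi(\xi_b)&=2(e^{\ii t}-1)p_b(1)+(1-e^{\ii\rho t})\,\ex\bigl[(\xi_b+1)e^{\ii t(1-\rho\xi_b)}\bigr]\\
&=\ii t\bigl(2p_b(1)-\rho\,\ex\xi_b-\rho\bigr)+O(|t|^\gamma)=O(\psi_b).
\end{align*}
Thus $|\nabla\phi_b|\lesssim\psi_b/b$ by \eqref{cons}. Consequently $Z=\sum_{b-\xi_b<l\le b}\phi_l$ satisfies $|Z|\lesssim\xi_b\psi_b$ and $|Z-\xi_b\phi_b|\lesssim\xi_b^2\psi_b/b$. As $f$ is bounded, $|f(b)(e^{-\rho Z}-1+\rho Z)|\lesssim|Z|^2$. Using $\ex\xi_b^2\lesssim b^\alpha$, we get
\[
e_f(b)=\rho f(b)\phi_b\,\ex\bigl[\xi_b(1-e^{\ii t(1-\rho\xi_b)})\bigr]+O\bigl(\psi_bb^{-\eta}+\psi_b^2b^\alpha\bigr).
\]
The expectation here is $O(|t|^\rho)$, and the error terms sum over $b\le n$ to $O((1+|u|)^4n^{-\eta})$. By \eqref{pert},
\[
G_{n,1}(t)-f(n)=\sum_{b=2}^nG_{n,b}(t)e_f(b).
\]
Use Lemma~\ref{lem:smooth} for $b\le n/2$ and the decay of $f$ for $b>n/2$. This gives
\[
|G_{n,1}(t)-f(n)|\lesssim n^{-\rho/\gamma}(1+|u|)^{-2}+n^{-\eta}(1+|u|)^4 .
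\]
For small $\eps$ the integral of this over $|u|\le n^\eps$ is $O(n^{-\rho/\gamma})$. Together with \eqref{fn}, this proves the upper bound.

For the lower bound fix $u$. If $b/n\to v\in{]0,1[}$, then $n\phi_b\to(\ii u)^\gamma/\rho$ and
\[
n^{\rho/\gamma}\ex\bigl[\xi_b(1-e^{\ii t(1-\rho\xi_b)})\bigr]\to\frac{\gamma}{\Gamma(\alpha)}\int_0^\infty(1-e^{-\ii ux})x^{-\gamma}dx=\frac\gamma\rho(\ii u)^\rho .
\]
Since $h_b=\rho b+O(b^{1-\eta})$, Lemma~\ref{lem:low} now yields
\begin{equation}\label{edge}
\frac{e^{-\ii\rho tn}G_{n,1}(t)}{e^{(\ii u)^\gamma}}-1=\frac{\gamma u^2}{2\rho}n^{-\alpha/\gamma}+\gamma(\ii u)^{\gamma+\rho}n^{-\rho/\gamma}+E_n(u)+o(n^{-\alpha/\gamma}+\omega_n).
\end{equation}
After division by $n^{-\alpha/\gamma}+\omega_n$, all terms are bounded on compact sets of $u$. By Parseval's identity, the integral of the left side against a smooth compactly supported function is $O(\Delta_n+n^{-1/\gamma})$. So it suffices to show that the normalised right side does not tend to $0$ weakly along any subsequence.

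In case (b) we have $|E_n(u)|\lesssim|u|^\rho n^{-\rho/\gamma}$. For large $u$, the first term of \eqref{edge} dominates if $\alpha<1/2$, and the second dominates if $\alpha>1/2$.

In case (a) the second term is $o(\omega_n)$. It is enough to show that $E_n(u)/\omega_n$ tends to a nonzero multiple of $(\ii u)^{\min\{1,\gamma-\varsigma\}}$, which cannot cancel $u^2$. Now the relative error in $\bar\nu$ is asymptotic to $c_1x^\varsigma$ with $c_1\ne0$. By \eqref{beta}, as $b/m\to\infty$,
\[
\frac{\prob[\xi_b\ge m]}{\prob[\xi\ge m]}=1+c_1b^{-\varsigma}\bigl(s_m-s_1+o(s_m)\bigr),\qquad s_m=\frac{\Gamma(m-\rho+\varsigma)}{\Gamma(m-\rho)}\sim m^\varsigma ,
\]
and $s_m$ is strictly increasing. If $\varsigma<\rho$, dominated convergence shows that $b^\varsigma(1-\rho\ex\xi_b)$ has a nonzero limit, and that $E_n(u)=\ii\rho t\sum_{b\le n}(1-\rho\ex\xi_b)+o(\omega_n)$. If $\rho\le\varsigma\le1$, then \eqref{abel} gives, for $m\to\infty$ with $m\le n^{1/\gamma+o(1)}$,
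\[
\pi_n(m)\sim\frac{c_1}{\Gamma(\alpha)}\,m^{\varsigma-\gamma-1}\Bigl(n^{1-\varsigma}+\rho\sum_{m\le b\le n}b^{-\varsigma}\Bigr).
\]
For $\varsigma>\rho$, the sum defining $E_n(u)/\omega_n$ then converges to a nonzero multiple of $\int_0^\infty(e^{-\ii ux}-1)x^{\varsigma-\gamma-1}dx=\Gamma(\varsigma-\gamma)(\ii u)^{\gamma-\varsigma}$. For $\varsigma=\rho$, the terms with $m\le1/|t|$ dominate and give a nonzero multiple of $\ii u$.
\end{proof}

\section{Few collisions}

Let $z_*=1-\max\operatorname{supp}\Lambda$. Roughly speaking, a single collision leaves at least the fraction $z_*$ of the particles. Define $\varphi_j(z)=0$ for $z\le0$, and
\[
\varphi_1(z)=(1-z)^{-\gamma}\int_{]1-z,1]}x^{-1-\alpha}\Lambda(dx),\qquad0<z<1.
\]
If $z_*>0$, define for $j\ge2$ and $0<z<z_*^{j-1}$
\[
\varphi_j(z)=\rho\int_{1-z}^1\int\varphi_{j-1}\Bigl(\frac{z-1+v}{v(1-x)}\Bigr)\frac{\nu(dx)\,dv}{v^\gamma\,(v(1-x))^{1+(j-1)\rho}} .
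\]
The argument of $\varphi_{j-1}$ is at most $z/(1-x)$. By induction, $\varphi_j(z)$ is positive exactly when $z>z_*^j$. Only $x\ge1-z/z_*^{j-1}$ contribute to the integral, so $\varphi_j$ is bounded on $]0,z_0]$ for each $z_0<z_*^{j-1}$.

\begin{thm}\label{thm:few}
Assume \eqref{rv}. Let $n\to\infty$, $k=k(n)\ge1$ and $d=h_n-k$.

\textup{(a)} If $d/a_n\to\infty$ and $d/n\to0$, then
\[
\prob[C_n=k]\sim\frac{\gamma\rho}{\Gamma(\alpha)}\,\frac{Q_n(d/\rho)}{d}.
\]

\textup{(b)} If $k/(\rho n)\to z\in{]0,1[}$, then
\[
\la_n\prob[C_n=k]=\varphi_1(z)+\frac{\Lambda(\{1-z\})}{(1-z)^3}\,\prob\Bigl[\CS\le\frac{k-h_{\lfloor zn\rfloor}}{\rho z^{1/\gamma}a_n}\Bigr]+o(1).
\]

\textup{(c)} If $j\ge2$ and $k/(\rho n)\to z\in{]0,z_*^{j-1}[}$, then $n^{1-j}\la_n^j\,\prob[C_n=k]\to\varphi_j(z)$.

\textup{(d)} Suppose that on some interval $]x_0,1]$ the measure $\Lambda$ has a density asymptotic to $A_1(1-x)^{\beta-1}$ at $1$, with $A_1,\beta>0$. If $k=o(n)$, then
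\[
\prob[C_n=k]\sim\frac{A_1v_k}{n^\beta\la_n},\qquad v_k=\sum_{j\ge0}\frac{\Gamma(j+\beta)}{j!}\,\prob[C_{j+1}<k]<\infty .
\]
Moreover $v_k\sim(k/\rho)^\beta/\beta$ as $k\to\infty$.
\end{thm}

The idea is to cut the path at its first large jump. Suppose $d/a_n\to\infty$, fix a small $\delta>0$ and put $H=\delta d$. Let $W_0$ and $W_{b,m}$ be the measures on $\mathbb Z$ with Fourier transforms $G^H_{n,1}$ and $G^H_{n,b}G_{b-m,1}$. Then
\begin{equation}\label{cut}
\prob[C_n=k]=W_0(k)+\sum_{H<m<b\le n}p_b(m)W_{b,m}(k-1).
\end{equation}
Write $g_y$ for the density of $y^{1/\gamma}\CS$.

\begin{lemma}\label{lem:W}
\textup{(i)} For each $q$ and all sufficiently small $\delta$, \ $W_0(k)\lesssim a_n^{-1}(d/a_n)^{-q}$.

\textup{(ii)} Fix $\eps>0$, let $m\le(1-\eps)n$ and put $v=(h_b-h_{b-m}-d)/(\rho a_n)$. Then
\[
a_nW_{b,m}(k-1)\lesssim(1+|v|)^{-\gamma'}.
\]
Uniformly over $b\le n-\sqrt n$, also $a_nW_{b,m}(k-1)=g_{1-m/n}(v)+o(1)$.
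\end{lemma}

\begin{proof}
Let $W$ be a subprobability on $\mathbb Z$ with $|\hat W(t)|\lesssim Q_n(1/|t|)^{-q'}+\kappa/Q_n(1/|t|)$, where $q'\ge1$ and $\kappa\ge0$. We claim that for fixed $0<\eta<1$ and all $y\ge1$,
\begin{equation}\label{interp}
W(k)\lesssim\frac{y^\eta}{a_n}\Bigl(W([k-ya_n,k+ya_n])+y^{-\eta q'}+\kappa\Bigr).
\end{equation}
Put $w=a_ny^{-\eta}$. If $w<1$, the claim is trivial. Otherwise take a smooth $\chi$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and split the inversion integral with $\chi(wt)$. The first part is $w^{-1}\sum_jW(j)\check\chi((j-k)/w)$, where $\check\chi$ decays rapidly. The second part is $O(w^{-1}(y^{-\eta q'}+\kappa))$, because $Q_n(1/|t|)\gtrsim(a_n|t|)^{\gamma'}$ for $|t|\ge1/w$. This proves \eqref{interp}.

For (i) take $y=d/(2a_n)$, $\eta=1/2$ and $q'=2q+1$. For small $\delta$, Lemma~\ref{lem:smooth} allows $\kappa=0$. By Lemma~\ref{lem:FN}, the window has mass $O(y^{-1/(8\delta)})$.

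In (ii), either $n-b$ or $b-m$ is at least $\eps n/2$. So Lemma~\ref{lem:smooth} applies to one factor of $\hat W_{b,m}$, and allows any $q'$ with $\kappa=Q_n(n)$. Take $y=\max\{1,\rho|v|/2\}$. The point $k-1$ differs from $h_n-h_b+h_{b-m}$ by $\rho a_nv-1$. Applying Lemma~\ref{lem:FN} to both factors, we see that the window has mass $O(y^{-\gamma'})$. Also $\kappa\lesssim y^{-\gamma'}$, since $ya_n\lesssim n$. As $\eta$ is arbitrarily small and $\gamma'<\gamma$ is arbitrary, the bound follows. Finally, $|G^H_{n,b}-G_{n,b}|\lesssim Q_n(H)\to0$. The last assertion therefore follows from Lemmas~\ref{lem:smooth} and~\ref{lem:low}, as in the proof of Theorem~\ref{thm:llt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
\emph{Parts} (a) \emph{and} (b). By Lemma~\ref{lem:W}(i) with $q=3$ and \eqref{potter}, $W_0(k)=o(Q_n(d)/d)$. Let $B_{b,x}$ be a binomial variable, so that
\[
p_b(m)=\la_b^{-1}\int\prob[B_{b,x}=m+1]\,\nu(dx).
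\]
Fix $1/2<\tau<1/\gamma$. By Hoeffding's inequality,
\[
\int\prob\bigl[B_{b,x}\ge2,\,|B_{b,x}-1-bx|>n^\tau\bigr]\nu(dx)\le b^2\sup_x\prob\bigl[|B_{b-2,x}+1-bx|>n^\tau\bigr]
\]
decays faster than any power of $n$. So in \eqref{cut} we may keep only the triples $(b,m,x)$ with $|m-bx|\le n^\tau=o(a_n)$. These have $bx\ge H/2$. Write the part of the sum with $m\le(1-\eps)n$ as $\int_{[H/2n,1]}I_n(x)\nu(dx)$. Terms with $m>n-k$ vanish, so if $k\ge\eps n$ this is the whole sum.

Interpolate $h$ linearly, with $h=0$ on $[0,1]$, and put $d_x(b)=h(b)-h((1-x)b)$. For the retained triples, $h_b-h_{b-m}=d_x(b)+o(a_n)$. Uniformly in $bx\ge H/2$,
\begin{equation}\label{slope}
d_x(b)=(\rho+o(1))bx,\qquad
d_x'(b)=xh'(b)+(1-x)\bigl(h'(b)-h'((1-x)b)\bigr)=(\rho+o(1))x .
\end{equation}
For $x\le1/2$ the second relation follows from $\nabla r_b=o(1/b)$. For $x>1/2$ it holds because $r_b\to\rho$ and either $1-x\le b^{-1/2}$ or $(1-x)b\ge\sqrt b$. Thus the points $v(b)=(d_x(b)-d)/(\rho a_n)$ have spacing $(1+o(1))x/a_n$.

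Put $s=d/\rho$. For all retained triples $\la_b\gtrsim R(s/x)$. Lemma~\ref{lem:W}(ii) therefore gives $I_n(x)\lesssim1/(xR(s/x))$, and the points with $|v(b)|>N$ contribute only $O(N^{1-\gamma'})$ times this bound. Integrating with the help of \eqref{potter}, we get
\begin{equation}\label{upper}
\int I_n(x)\,\nu(dx)\lesssim Q_n(d)/d .
\end{equation}
This bound holds for all $k\ge1$ with $d/a_n\to\infty$.

Now let $k/(\rho n)\to z\in{]0,1]}$, where $z=1$ is case (a), and take $\eps$ small. If $|v(b)|\le N$, then $m\sim bx\sim s$. So $\la_b\sim R(s/x)$, $1-m/n\to z$, and the restrictions $H<m\le(1-\eps)n$ hold automatically. The states $b>n-\sqrt n$ are negligible, as $\sqrt n=o(a_n)$. By Lemma~\ref{lem:W}(ii) we are left with a Riemann sum for $g_z$, which ends at $v(n)$. Hence, uniformly in $x\in[H/2n,1]$,
\[
I_n(x)=\frac1{xR(s/x)}\Bigl(\prob\Bigl[z^{1/\gamma}\CS\le\frac{k-h((1-x)n)}{\rho a_n}\Bigr]+o(1)\Bigr).
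\]
By \eqref{slope}, the probability tends to $1$ if $\liminf xn/s>1$, and to $0$ if $\limsup xn/s<1$.

In case (b), $s/n\to1-z$ and $\la_n/R(s/x)\to(x/(1-z))^\gamma$, which gives the claim. In case (a) substitute $x=ys/n$. The image of $\nu/\bar\nu(s/n)$ converges to $\gamma y^{-\gamma-1}dy$, and $R(n)/(yR(n/y))\to y^{\gamma-1}$. Uniform integrability follows from \eqref{potter}. So
\[
\prob[C_n=k]\sim\frac{n\bar\nu(s/n)}{sR(n)}\int_1^\infty\gamma y^{-2}dy\sim\frac{\gamma Q_n(s)}{\Gamma(\alpha)s}.
\]

\emph{Part} (c). We prove the limit by induction, together with the bound
\begin{equation}\label{ind}
\max_{k\le z_0\rho n}\prob[C_n=k]\lesssim n^{j-1}/\la_n^j\qquad\text{for each }z_0<z_*^{j-1}.
\end{equation}
Since $z_*>0$, the retained triples have $m\le(1-z_*)b+n^\tau$. So for $j=1$ the bound follows from \eqref{upper}. By (b), the limit for $j=1$ holds outside a countable set of $z$.

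Let $j\ge2$ and fix a small $\eta>0$. Here $d\asymp n$. By Lemmas~\ref{lem:FN} and~\ref{lem:W}(i), for small $\delta$ we may discard $W_0(k)$ and all paths in \eqref{cut} with $|T_b-\rho(n-b)|>\eta n$, at a cost $O(n^{-2j})$. After its first large jump, a remaining path must go from $n'=b-m$ to $1$ in $k'=k-1-T_b$ steps. If $k\le z_0\rho n$, then
\[
0\le k'\le\rho\bigl(b-(1-z_0)n\bigr)+\eta n\le\rho z_0b+\eta n,\qquad n'\ge z_*b-n^\tau .
\]
Thus $b\asymp n'\asymp n$, and for small $\eta$ the ratio $k'/(\rho n')$ stays below a constant smaller than $z_*^{j-2}$. The bound \eqref{ind} for $j-1$ applies, and $\sum_{b\asymp n}\prob[\xi_b>H]\lesssim n/\la_n$. This proves \eqref{ind} for $j$.

The same bound justifies dominated convergence in $(v,x)$, where $b=\lceil vn\rceil$. We have $\la_n/\la_b\to v^{-\gamma}$ and $G^H_{n,b}(0)\to\rho$. In probability, $n'/n\to v(1-x)$ and $k'/(\rho n')\to(z-1+v)/(v(1-x))$. For each $x$ the last limit is strictly monotone in $v$, so for almost every $v$ it avoids $0$ and the exceptional countable set. The induction hypothesis now gives the integral defining $\varphi_j(z)$, restricted to $vx>\delta\rho(1-z)$. For small $\delta$ this restriction does not meet the support of the integrand.

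\emph{Part} (d). Put $w_j=\Gamma(j+\beta)/j!\asymp(j+1)^{\beta-1}$. Fix a small $\eps>0$ and let $j\le2\eps b$. In $\la_{b,b-j}$, values of $x$ outside a fixed small neighbourhood of $1$ contribute $O(e^{-cb})$. The rest is compared with a beta integral. This gives
\begin{equation}\label{land}
\prob[b-\xi_b=j+1]\lesssim\frac{w_j}{b^\beta\la_b},\qquad
\prob[b-\xi_b=j+1]\sim\frac{A_1w_j}{b^\beta\la_b}\quad\text{if }j=o(b).
\end{equation}
Consider the terms of \eqref{cut} with $m>(1-\eps)n$. Apply \eqref{land} and sum over the time of the jump. These terms contribute $O(n^{-\beta}\la_n^{-1}\sum_{j\le\eps n}w_j)=O(1/\la_n)$. With \eqref{upper} we obtain
\begin{equation}\label{base}
\max_{k\le\rho n/2}\prob[C_n=k]\lesssim1/\la_n .
\end{equation}

Fix $k$, and put $U_b=\max_{k'\le k}\prob[C_b=k']$ and $V_b=(k/b)^\beta/\la_b$. We show that there are constants $N,M$, independent of $k$, such that
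\begin{equation}\label{UV}
U_b\le MV_b\qquad(b\ge Nk).
\end{equation}
Start the chain at $b$, and let $0<\eta\le1/2$. Let $\mathcal E_l$ be the event that the first $l$ decrements are at most $\delta b$ and $X_l\ge(1-\eta)b$. If $\delta$ and $k/b$ are small enough in terms of $\eta$, Lemma~\ref{lem:FN} shows that descending by more than $\eta b$ within $k$ such steps has probability $O(b^{-\beta-2})$. Hence for $k'\le k$
\begin{equation}\label{small}
\prob[C_b=k']=\sum_{l<k'}\sum_j\prob_b\bigl[\mathcal E_l,\ X_{l+1}=j+1<X_l-\delta b\bigr]\,\prob[C_{j+1}=k'-1-l]+O(b^{-\beta-2}).
\end{equation}
Take $\eta=1/2$. Use \eqref{land} for $j\le\eps b$. For larger $j$, use that a decrement above $\delta b$ has probability $O(1/\la_b)$. Then
\[
U_b\lesssim V_b+\frac1{b^\beta\la_b}\sum_{j\le\eps b}w_j\prob[C_{j+1}<k]+\frac k{\la_b}\max_{\eps b<b'<b}U_{b'} .
\]
Let $b>Nk/\eps$, and suppose \eqref{UV} holds below $b$. The terms $j<Nk$ of the sum give $O((Nk)^\beta)$. The others give
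\begin{equation}\label{vtail}
O\Bigl(Mk\sum_{j\ge Nk}w_jV_{j+1}\Bigr)=O\bigl(Mk^{1+\beta}/R(Nk)\bigr)=O(Mk^\beta/N).
\end{equation}
Also $k/\la_b\lesssim1/N$. So $U_b\lesssim(N^\beta+M/N)V_b$, with an implied constant independent of $N,M,k$. Choose $N$ large. Then choose $M$ large enough to close the induction and to cover $Nk\le b\le Nk/\eps$ by \eqref{base}. This proves \eqref{UV}.

By \eqref{vtail}, the terms $j\ge N'k$ of $v_k$ sum to $O(k^\beta/N')$ for $N'\ge N$. Also $v_k\ge\sum_{j<k}w_j$. So $v_k\asymp k^\beta$, and the asymptotics of $v_k$ follow from $C_j/j\to\rho$ in probability. Finally, use \eqref{small} with $b=n$, $k'=k=o(n)$ and small $\eta$. The terms $j\ge N'k$ give $(O(1/N')+o(1))V_n$. By Markov's inequality, $\prob_n[\mathcal E_l]\to1$ uniformly in $l<k$. So by \eqref{land} the terms $j<N'k$ give
\[
(1+O(\eta)+o(1))\frac{A_1}{n^\beta\la_n}\sum_{j<N'k}w_j\prob[C_{j+1}<k].
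\]
Let $\eta\to0$ and $N'\to\infty$.
\end{proof}

\section{Many collisions}

For $\theta\ge0$ and $b\ge2$, define $\kappa_b=\kappa_b(\theta)$ by $\ex e^{\theta-\kappa_b\xi_b}=1$. Let $\hat\xi_b$ have distribution $\hat p_b(m)=e^{\theta-\kappa_bm}p_b(m)$. Put $\zeta_2=0$ and
\[
\zeta_b=\nabla\kappa_b\,\frac{\ex\binom{\hat\xi_b}2}{\ex\hat\xi_b}\quad(b\ge3),\qquad
K_n(\theta)=\sum_{b=2}^n\kappa_b,\qquad B_n(\theta)=\sum_{b=2}^n\zeta_b .
\]
Differentiation in $\theta$ gives $\kappa_b'=1/\ex\hat\xi_b$ and $\kappa_b''=\Var\hat\xi_b/(\ex\hat\xi_b)^3$. So for $n\ge3$ the derivative $K_n'$ increases strictly from $h_n$ to $n-1$.

\begin{thm}\label{thm:many}
Assume \eqref{rv}. There is a continuous positive function $\CA$ on $[0,\infty]$, with $\CA(0)=\CA(\infty)=1$, such that the following holds. If $(k-h_n)/a_n\to\infty$ and $n-k\to\infty$, and $\theta$ solves $K_n'(\theta)=k$, then
\[
\prob[C_n=k]\sim\frac{\CA(\theta)}{\sqrt{2\pi K_n''(\theta)}}\exp\bigl(K_n(\theta)+B_n(\theta)-k\theta\bigr).
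\]
For fixed $j\ge0$,
\[
\prob[C_n=n-1-j]\sim\frac1{j!}\Bigl(\frac{2\alpha n}{3\gamma}\Bigr)^j\prod_{b=2}^np_b(1).
\]
\end{thm}

\begin{remark*}
The function $\CA$ is the limit in Lemma~\ref{lem:mgf}; we have no closed formula for it. By Lemma~\ref{lem:kappa}, $B_n=O(\log n)$. So if $k/n\to z\in{]\rho,1[}$, then
\[
n^{-1}\log\prob[C_n=k]\to-\sup_{\theta>0}\bigl(\theta z-\kappa(\theta)\bigr),\qquad\text{where }\Phi(e^{-\kappa(\theta)})=e^{-\theta}.
\]
This rate depends on $\Lambda$ only through $\alpha$.
\end{remark*}

The correction $B_n$ accounts for the drift of $\kappa_b$ in $b$, which need not be summable under \eqref{rv}. To justify it we need second differences.

Put $\theta_*=\min\{\theta,1\}$. Jensen's inequality gives $r_b\theta\le\kappa_b\le\theta$. Also $\kappa_b\ge\theta+\log p_b(1)$. Hence $\ex\hat\xi_b\le\ex\xi_b$ and
\begin{equation}\label{phat}
e^{-\theta(m-1)}p_b(m)\le\hat p_b(m)\lesssim e^{-\kappa_b(m-1)}p_b(m)\lesssim e^{-c\theta_*m}p_b(m).
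\end{equation}

\begin{lemma}\label{lem:kappa}
Uniformly in $\theta>0$,
\begin{gather*}
|\nabla\kappa_b|\lesssim\theta_*/b,\qquad|\nabla^2\kappa_b|\lesssim\theta_*/b^2,\qquad|\nabla\zeta_b|\lesssim b^{-2},\qquad|\zeta_b'|\lesssim1/(\theta_*b),\\
|\zeta_b|\lesssim b^{-1}\min\{\theta^{\gamma'-1},\,e^{-\theta},\,\theta_*b^2/\la_b\}.
\end{gather*}
\end{lemma}

\begin{proof}
Use the variable $y=\log(e^\kappa-1)$ and write $w=e^{-\kappa}$, so that $\partial_y=-w(1-w)\partial_w$. Call a family $f_b(y)$ \emph{tame} if $|\nabla^i\partial_y^jf_b(y)|\lesssim b^{-i}$ for $i\le2$ and every $j$, uniformly in real $y$. Tameness is preserved by sums, products and $\partial_y$. It is also preserved by reciprocals and logarithms of positive families bounded away from $0$. The function $1-w$ is tame.

Applying \eqref{cons} twice gives
\[
\nabla^2(\la_b\ex\varphi(\xi_b))=\frac{\la_b}{b(b-1)}\,\ex(\CD^2-\CD)\varphi(\xi_b).
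\]
Suppose $|\nabla^i\varphi(m)|\lesssim m^{1-i}$ for $i\le2$ and $m>i$. Then $\varphi$, $\CD\varphi$ and $\CD^2\varphi$ are $O(m)$, so $|\nabla^i(\la_b\ex\varphi(\xi_b))|\lesssim\la_bb^{-i}$. This applies to $\la_b$ itself, and therefore $|\nabla^i\ex\varphi(\xi_b)|\lesssim b^{-i}$. Now
\[
\partial_y\bigl((1-w)^aw^l\bigr)=a(1-w)^aw^{l+1}-l(1-w)^{a+1}w^l,\qquad(1-w)^aw^l\lesssim(l+1)^{-a}.
\]
It follows that every $y$-derivative of $w^{m-1}$ and of $\sum_{l<m}w^l$ is such a function $\varphi$, uniformly in $y$. Hence
\[
U_b=\ex\sum_{0\le l<\xi_b}w^l\ge1\qquad\text{and}\qquad V_b=\ex w^{\xi_b-1}\ge p_b(1)
\]
are tame.

Put $x=\log(e^\theta-1)$. The equation for $\kappa_b$ reads $\Psi_b(y)=x$, where $\Psi_b(y)=y+\log(U_b/V_b)$. Let $\hat m_b(y)$ be the mean of the law proportional to $w^mp_b(m)$. Direct differentiation gives $\Psi_b'=\hat m_b/U_b\ge c$, so $\hat m_b$ is tame. The variance of that law equals $-\partial_y\hat m_b/(1-w)$. So
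\[
Z_b=\frac{(1-w)\hat m_b(\hat m_b-1)-\partial_y\hat m_b}{2\hat m_b}
\]
is tame, and at the solution $y_b$ it equals $(1-w)\ex\binom{\hat\xi_b}2/\ex\hat\xi_b$.

From $\Psi_b(y_b)=\Psi_{b-1}(y_{b-1})$ we get first $|\nabla y_b|\lesssim1/b$, and then
\[
\nabla y_b=-(\nabla\Psi_b/\Psi_b')(y_b)+O(b^{-2}).
\]
Hence $|\nabla^2y_b|\lesssim b^{-2}$. Also $\partial_xy_b=1/\Psi_b'(y_b)$ is bounded and has differences $O(1/b)$.

Let $S(y)=1-w=d\kappa/dy$. Then $0<S'<S$ and $S(y_b)\asymp\theta_*$, which gives the bounds on $\nabla\kappa_b$ and $\nabla^2\kappa_b$. Next,
\[
\zeta_b=\nabla y_b\cdot Z_b(y_b)\int_0^1\frac{S(y_b-s\nabla y_b)}{S(y_b)}\,ds .
\]
The integral has bounded first derivatives in $(y_b,\nabla y_b)$. Therefore $|\nabla\zeta_b|\lesssim b^{-2}$ and $|\partial_x\zeta_b|\lesssim1/b$, while $dx/d\theta\lesssim1/\theta_*$. Finally, $|\zeta_b|\lesssim\theta_*b^{-1}\ex\binom{\hat\xi_b}2$. The last three bounds follow from this, \eqref{phat} and Lemma~\ref{lem:jumps}(i).
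\end{proof}

\begin{lemma}\label{lem:mgf}
The functions $\CA_n=F_n\exp(-K_n-B_n)$ converge uniformly on $[0,\infty[$ to a function $\CA$ with the properties stated in Theorem~\ref{thm:many}.
\end{lemma}

\begin{proof}
Put $\Xi_b(m)=m\kappa_b-\sum_{b-m<l\le b}(\kappa_l+\zeta_l)$ and $\epsilon_b=\log\ex e^{\Xi_b(\hat\xi_b)}$. We first show that $|\epsilon_b|\lesssim1/\la_b$ uniformly in $\theta$. The function $\Xi_b^0(m)=\binom m2\nabla\kappa_b-m\zeta_b$ has mean zero under $\hat p_b$, by the choice of $\zeta_b$. Fix a small $\eta>0$. For $m\le\eta b$, Lemma~\ref{lem:kappa} gives
\[
|\Xi_b(m)|\lesssim(1+\theta_*m)m/b,\qquad|\Xi_b(m)-\Xi_b^0(m)|\lesssim(1+\theta_*m)m^2/b^2 .
\]
By \eqref{phat}, for small $\eta$,
\begin{equation}\label{res}
\hat p_b(m)\bigl|e^{\Xi_b(m)}-1-\Xi_b^0(m)\bigr|\lesssim p_b(m)\,m^2/b^2 .
\end{equation}
This also holds for $m>\eta b$. Indeed, there $\hat p_b(m)|1+\Xi_b^0(m)|\lesssim p_b(m)$ by \eqref{phat}, and
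\[
\hat p_b(m)e^{\Xi_b(m)}=p_b(m)\exp\Bigl(\theta-\sum_{b-m<l\le b}(\kappa_l+\zeta_l)\Bigr)\lesssim p_b(m).
\]
The last step uses that $\theta-\kappa_b$ and all $\zeta_l$ are bounded, and that $|\zeta_l|\lesssim\theta_*l/\la_l$ is smaller than $\kappa_l$ beyond a fixed $l$. Summing \eqref{res} gives $|e^{\epsilon_b}-1|\lesssim1/\la_b$. Since also $e^{\epsilon_b}\ge p_b(1)e^{-\zeta_b}\ge c$, the claim follows. In particular $\sum_b\sup_\theta|\epsilon_b|<\infty$.

The definitions give $\ex_b^\theta[1/\CA_{X_1}]=e^{\epsilon_b}/\CA_b$. So for every stopping time $T\le C_n$,
\[
\frac1{\CA_n}=\ex_n^\theta\Bigl[\frac1{\CA_{X_T}}\exp\Bigl(-\sum_{l<T}\epsilon_{X_l}\Bigr)\Bigr].
\]
With $T=C_n$ this shows $\CA_n\asymp1$. Let $\operatorname{osc}_N=\sup_\theta\sup_{n,n'\ge N}|1/\CA_n-1/\CA_{n'}|$, and take $T=T_{2N}$. By Lemma~\ref{lem:hit}, $X_T=2N$ with probability at least $c_0$, and $X_T<N$ with probability $o(1)$. Hence $\operatorname{osc}_{2N}\le(1-c_0)\operatorname{osc}_N+o(1)$, which forces $\operatorname{osc}_N\to0$.

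Each $\CA_n$ is continuous and $\CA_n(0)=1$. As $\theta\to\infty$, both $F_n$ and $e^{K_n}$ are asymptotic to $e^{\theta(n-1)}\prod_{b=2}^np_b(1)$, and $B_n\to0$. So $\CA_n(\infty)=1$. These properties pass to the uniform limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $L=Q_n(1/\theta)$ for $\theta\le1$, and $L=ne^{-\theta}$ for $\theta>1$. By \eqref{phat} and Lemma~\ref{lem:jumps}(iii), for $\theta\le1$
\[
K_n'(\theta)-h_n\le\sum_{b\le n}(\ex\xi_b-\ex\hat\xi_b)\le\sum_{b\le n}\ex\min\{\theta\xi_b^2,\xi_b\}\lesssim Q_n(1/\theta)/\theta .
\]
For $\theta>1$ we have $n-1-K_n'(\theta)\le\sum_b\ex(\hat\xi_b-1)\lesssim ne^{-\theta}$. As $K_n'$ is increasing, the assumptions on $k$ imply $\theta a_n\to\infty$ and $ne^{-\theta}\to\infty$. Hence $L\to\infty$.

The same two estimates give $\sum_b\ex(\hat\xi_b-1)^j\lesssim\theta_*^{-j}L$ for $j=2,3$. Conversely, $\Var\hat\xi_b\ge p_b(1)\ex(\hat\xi_b-1)^2$. For $b\ge n/2$ the last expectation is $\gtrsim\theta_*^{-2}L/n$. To see this, use the values $m\in[1/\theta,2/\theta]$ when $\theta$ is small, and $m=2$ otherwise. Differentiating $\kappa_b''$ and using the Cauchy--Schwarz inequality gives $|\kappa_b'''|\lesssim\ex(\hat\xi_b-1)^3$. Therefore
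\[
\sigma^2:=K_n''(\theta)\asymp\theta_*^{-2}L,\qquad|K_n'''(\theta')|\lesssim\theta_*^{-3}L\quad\text{for }|\theta'-\theta|\le\theta_*/2 .
\]

Fix a real $u$ and put $\theta'=\theta+u/\sigma=\theta+o(\theta_*)$. Taylor's formula gives
\[
K_n(\theta')-K_n(\theta)-uk/\sigma\to u^2/2 .
\]
We check that $B_n(\theta')-B_n(\theta)\to0$. If $\theta\le n^{-1/5}$ or $e^\theta\ge n^{1/5}$, both terms tend to $0$ by Lemma~\ref{lem:kappa}. Otherwise $L\gtrsim\sqrt n$, and the difference is $O(\log n/(\theta_*\sigma))\to0$. Since $\CA$ is uniformly continuous, Lemma~\ref{lem:mgf} yields
\[
\ex^\theta e^{u(C_n-k)/\sigma}=e^{-uk/\sigma}F_n(\theta')/F_n(\theta)\to e^{u^2/2}.
\]
Thus $(C_n-k)/\sigma$ is asymptotically standard normal under $\prob_n^\theta$.

Now apply Lemma~\ref{lem:smooth}(ii). If $\theta>1$ or $|t|\le\theta$, it gives $|\ex^\theta e^{\ii tC_n}|\lesssim(\sigma t)^{-2}$. If $\theta\le1$ and $|t|>\theta$, it gives the bound $O((\sigma|t|)^{-\gamma'})$, because
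\[
Q_n(1/|t|)\gtrsim(\sigma\theta)^2(|t|/\theta)^{\gamma'}\gtrsim(\sigma|t|)^{\gamma'} .
\]
Fourier inversion and dominated convergence show that $\sigma\prob^\theta[C_n=k]\to(2\pi)^{-1/2}$. The first formula follows from $\prob[C_n=k]=F_n(\theta)e^{-k\theta}\prob^\theta[C_n=k]$ and Lemma~\ref{lem:mgf}.

For the second formula, divide the probability of each path with $n-1-j$ steps by $\prod_bp_b(1)$. These ratios are bounded. There are $(1+o(1))n^j/j!$ paths with $j$ decrements equal to $2$, and $O(n^{j-1})$ other paths. A decrement $2$ from state $b$ contributes the factor $p_b(2)/(p_b(1)p_{b-1}(1))$, which tends to $p(2)/p(1)^2=2\alpha/(3\gamma)$ as $b\to\infty$.
\end{proof}

\end{document}
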